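\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[$\B(X)$ as a retract of $\B(Y)$]{How small can $Y$ be if $\B(X)$ is a proper retract of $\B(Y)$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horv\'ath showed that for a separable, reflexive Banach space $X$ there is a non-separable, non-reflexive space $Y$ and a non-injective homomorphism from $\B(Y)$ onto $\B(X)$ with a homomorphic right inverse. In the first part of the paper we prove that for every separable $X$, reflexive or not, one can take for $Y$ a subspace of $\ell_4(\ell_2(X))$. Thus $Y$ is separable, and it is reflexive or uniformly convex whenever $X$ is. In the second part we treat arbitrary $X$. The conclusion always holds with $Y$ of density $(\dens X)^+$. If no right inverse is required, then $Y$ can have density $\kappa$ precisely when $|\B(X)|\leq 2^\kappa$, and a single reflexive space serves for all such $X$.
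\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

By Eidelheit's theorem \cite[Theorem~2.5.7]{Dales}, the Banach algebra $\B(Y)$ determines the Banach space $Y$ up to isomorphism. Nevertheless, a proper quotient of $\B(Y)$ may again be of the form $\B(X)$, and the quotient map may even split.

\begin{definition}
A Banach algebra $A$ is a \textit{retract} of a Banach algebra $B$ if there are contractive algebra homomorphisms $\Theta\colon B\to A$ and $\Lambda\colon A\to B$ with $\Theta\circ\Lambda=\id_A$. It is a \textit{proper retract} if $\Theta$ can be chosen non-injective.
\end{definition}

The main theorem of Horv\'ath's paper \cite{H}, which builds on \cite{KKL}, shows that if $X$ is non-zero, separable and reflexive, then $\B(X)$ is a proper retract of $\B(Y)$ for $Y=C_0([0,\omega_1);X)$. This $Y$ is neither separable nor reflexive, and the uncountability of $\omega_1$ drives the proof. One may ask whether the hypotheses on $X$ are needed, and how much larger than $X$ the space $Y$ has to be. It must contain a copy of $X$ (Remark~\ref{optimal}), so the consequences listed in our main theorem are the best possible.

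\begin{theorem}\label{main}
Let $X$ be a non-zero Banach space which is separable or has the bounded approximation property. There is a closed subspace $Y_X$ of $\ell_4(\ell_2(X))$ such that $\B(X)$ is a proper retract of $\B(Y_X)$. In particular, $Y_X$ has the same density as $X$, and it is reflexive or uniformly convex whenever $X$ is.
\end{theorem}

No approximation property is assumed when $X$ is separable. This is the difficult case, since $X$ may then contain a complemented copy of any separable auxiliary space chosen in advance.

At the price of one cardinal, all hypotheses on $X$ can be removed. This needs only a direct analysis of a longer version of Horv\'ath's space.

\begin{theorem}\label{long}
Let $X$ be any non-zero Banach space and let $\lambda=(\dens X)^+$. Then $\B(X)$ is a proper retract of $\B(C_0([0,\lambda);X))$.
\end{theorem}

If the right inverse is dropped, the method behind Theorem~\ref{main} gives the least possible density of $Y$ for every $X$, and indeed for every unital Banach algebra in place of $\B(X)$.

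\begin{theorem}\label{universal}
For each infinite cardinal $\kappa$ there is a reflexive Banach space $Z_\kappa$ of density $\kappa$ such that the following are equivalent for a unital Banach algebra $A$:
\begin{enumerate}
\item $|A|\leq 2^\kappa$;
\item $A$ is isomorphic to a quotient of $\B(Y)$ for some Banach space $Y$ of density at most $\kappa$;
\item $A$ is isometrically isomorphic to the quotient of $\B(Z_\kappa)$ by a non-zero closed ideal.
\end{enumerate}
\end{theorem}

In particular $\B(Y)$ can map onto $\B(X)$ with $Y$ separable and reflexive and $X$ non-separable; see Corollary~\ref{HKcor} and \cite[Question~3.27]{HK}. One case remains undecided: we do not know whether, for non-separable $X$ without the bounded approximation property, the density $(\dens X)^+$ in Theorem~\ref{long} can always be lowered to $\dens X$ while keeping the right inverse.

Let us describe the closest earlier work. The papers \cite{HK,JPS} continue \cite{H} mainly by finding spaces $Y$ for which no such quotient exists. Acuaviva \cite{Ac} describes the operators on the injective tensor product of a separable space with a non-separable space having few operators; there too the product is non-separable. For separable reflexive $X$, a separable but non-reflexive $Y$ can be obtained from the James sum $J(X)$ by letting operators act on $J(X)^{**}/J(X)\simeq X$; this kind of representation is studied in \cite{GST}. Mankiewicz \cite{Man} constructed a separable superreflexive $Y$ such that $\B(Y)$ maps onto $\ell_\infty$. Recently Liu and Shen \cite{LS} realised every countable $\ell_\infty$-sum of finite-dimensional unital Banach algebras as the Calkin algebra of a separable space. Combined with Lemma~\ref{free} below, their result also yields Theorem~\ref{universal} for $\kappa=\aleph_0$ without reflexivity. The point of that theorem is therefore reflexivity and the range of all cardinals.

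The paper is organised as follows. In \textit{Section 2} we prove Theorem~\ref{main}, in a form which covers commutants. Our homomorphism is an operator-valued version of Enflo's trace \cite{En}, and its convergence is arranged in the manner of Szankowski \cite{Sz}. The main task is to make this trace multiplicative, which we do by a Baire category argument. The idea of composing operators that belong to two members of a large family of spaces, and nearly agree on a finite set, is taken from Johnson and Szankowski \cite{JS}. In \textit{Section 3} we prove Theorems~\ref{long} and~\ref{universal}. The use of ladders there to obtain rigidity goes back to \cite{VPH}.

\subsection{Preliminaries}

\subsubsection{Banach spaces and algebras}
Scalars are complex, although the proofs also work over the reals. We write $\N=\{1,2,\dots\}$, and $\dens X$ is the least cardinality of a dense subset of $X$. Units of Banach algebras have norm one. The letter $C$ denotes absolute constants, which may change from line to line. The symbol $\avg$ denotes the mean over a finite set, and $\eps_r$ are independent uniform random signs.

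We need the following standard observation. Let $z_1,\dots,z_m\in Z$, and let $g_1,\dots,g_m$ be operators on $Z$, with values in any Banach spaces, such that $\sum_r\|g_rz\|^2\leq c^2\|z\|^2$ for all $z\in Z$. Then
\begin{equation}\label{diag}
\Big(\sum_r\|g_rz_r\|^2\Big)^{1/2}\leq c\,\E\Big\|\sum_r\eps_rz_r\Big\|.
\end{equation}
This follows from $g_rz_r=\E\,\eps_rg_r(\sum_l\eps_lz_l)$ and the triangle inequality.

\subsubsection{Systems}
A \textit{system} is a Banach space $X$ together with a sequence $(b_q)_{q\in\N}$ of contractions on it. We use the same letters $b_q$ for all systems. A \textit{morphism} is a bounded operator $u\colon X\to X'$ with $ub_q=b_qu$ for all $q$. The morphisms form the space $\Hom(X,X')$, and $\End(X):=\Hom(X,X)$.

A system $X$ is \textit{admissible} if there are a separable system $X_0$ and a bounded net converging strongly to $I_X$ whose members are finite sums of operators $uv$, with $u\in\Hom(X_0,X)$ and $v\in\Hom(X,X_0)$. Every separable system is admissible. So is a space with the bounded approximation property and all $b_q=0$; take $X_0=\mathbb{C}$.

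\subsubsection{Stationary sets}
Let $\lambda$ be a regular uncountable cardinal. A subset of $\lambda$ is \textit{stationary} if it meets every club (closed unbounded) subset. The non-stationary sets form a $\sigma$-ideal, and the set $E(\lambda)$ of ordinals below $\lambda$ of cofinality $\omega$ is stationary. Fodor's lemma says that a function with $f(\beta)<\beta$ on a stationary set is constant on a stationary subset. Solovay's theorem says that every stationary set splits into $\lambda$ stationary sets. See \cite[Chapter~8]{Jech}.

\section{Constructing retractions from $\B(Y_X)$ onto $\B(X)$}

Theorem~\ref{main} will follow from the case $b_q=0$ of the next result.

\begin{theorem}\label{systems}
For every non-zero admissible system $X$ there is a closed subspace $Y$ of $\ell_4(\ell_2(X))$ such that $\End(X)$ is a proper retract of $\B(Y)$. The space $Y$ contains an isomorphic copy of $X$.
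\end{theorem}

\subsection{First remarks}

Let $W_n=\{0,1\}^n$ be the set of binary words of length $n$, let $W=\bigcup_{n\in\N}W_n$, and put
\[
m_n=2^{\lfloor n/8\rfloor},\qquad N_n=2^n/m_n\geq m_n^7.
\]
Fix a map $\nu\colon\N\to\N$ taking each value infinitely often. For a system $X$, let $c_{00}(X)$ be the space of finitely supported functions $W\to X$. The function with value $x$ at $i$ and $0$ elsewhere is denoted by $e_ix$.

\subsubsection{Links and blocks}
A \textit{link} of level $n$ is a triple
\[
k=(i,c,\sigma)\in K_n:=W_n\times\{1,\dots,5\}\times\{-1,1\}.
\]
According as its \textit{type} $c$ is $1,\dots,5$, we associate with it the pair
\[
(j,b)=(i0,I_X),\quad(i1,I_X),\quad(0i,I_X),\quad(1i,I_X),\quad(i0,b_{\nu(n)}).
\]
We call $i$ and $j$ the \textit{endpoints} of $k$. For $x\in X$ and $h\colon W\to X$ put
\[
y_kx=e_ix+\sigma e_jbx,\qquad f_kh=bh(i)-\sigma h(j).
\]
Note that $f_ky_kx=0$. Distinct links are \textit{neighbours} if they share an endpoint. A word is an endpoint of at most $16$ links, so a link has at most $30$ neighbours.

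\begin{lemma}\label{blocks}
Each $K_n$ has a partition $\mathcal{F}_n$, whose members we call blocks, such that:
\begin{enumerate}
\item apart from at most $1000m_n^4$ singletons, every block in $\mathcal{F}_n$ has $m_n^2$ elements;
\item no block contains two neighbours;
\item if $F,F'$ are distinct blocks, of any levels, then at most $30$ links of $F'$ have a neighbour in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the levels in increasing order. As long as more than $1000m_n^4$ links of $K_n$ are unused, we form a new block by choosing $m_n^2$ of them one at a time. After choosing $k$, we exclude from this block the link $k$ itself, its neighbours, and the neighbours of all members of those earlier blocks which contain a neighbour of $k$. Each choice excludes at most $31+900m_n^2\leq1000m_n^2$ links, so the block can be completed. The links which are finally left over become singletons.

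Now (1) and (2) are clear. Of any two blocks, the later one has at most one link with a neighbour in the earlier one, and (3) follows.
\end{proof}

\subsubsection{The spaces $Y_t(X)$}
Split $W_n$ into $m_n$ sets $W_{n,r}$ of size $N_n$. Let $\Omega_n$ be the finite set of tuples $\pi=(\pi_r)_{r\leq m_n}$ of bijections $\pi_r\colon\{1,\dots,N_n\}\to W_{n,r}$. Each such $\pi$ partitions $W_n$ into the \textit{cells} $\{\pi_r(a):r\leq m_n\}$, where $a\leq N_n$. Put
\[
|h|_\pi^4=\sum_{a\leq N_n}\Big(\sum_{r\leq m_n}\|h(\pi_r(a))\|^2\Big)^2.
\]
The product $\Omega=\prod_n\Omega_n$ is a compact metrisable space. For $t=(t_n)\in\Omega$, let $Y_t(X)$ be the completion of $c_{00}(X)$ under the norm given by
\begin{equation}\label{norm}
\|h\|_t^4=\sum_{n\in\N}\Big(|h|_{t_n}^4+\frac1n\sum_{F\in\mathcal{F}_n}\Big(\sum_{k\in F}\|f_kh\|^2\Big)^2\Big).
\end{equation}
By its definition, $Y_t(X)$ is isometric to a closed subspace of $\ell_4(\ell_2(X))$. Its elements can be regarded as functions on $W$, and $\sum_i\|h(i)\|^4\leq\|h\|_t^4$. For $i\in W_n$, counting the links with endpoint $i$ gives
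\begin{equation}\label{unit}
\|x\|\leq\|e_ix\|_t\leq(1+512/n)^{1/4}\|x\|\leq5\|x\|.
\end{equation}
A morphism $u\colon X\to X'$ induces an operator $\hat u\colon Y_t(X)\to Y_t(X')$ by $\hat uh=u\circ h$. Since $f_k\hat uh=uf_kh$, we have $\|\hat u\|\leq\|u\|$.

For a block $F$ and signs $\eps=(\eps_k)_{k\in F}$ write $y_{F,\eps}x=\sum_{k\in F}\eps_ky_kx$.

\begin{lemma}\label{small}
If $F\in\mathcal{F}_n$, then $\|y_{F,\eps}x\|_t\leq C(m_n|F|)^{1/4}\|x\|$ for all $t$, $\eps$ and $x$.
\end{lemma}

\begin{proof}
Let $\|x\|=1$ and $h=y_{F,\eps}x$. By Lemma~\ref{blocks}(2), $h$ has values of norm at most $1$, and its support consists of at most $|F|$ words in each of $W_n$ and $W_{n+1}$. The cells therefore contribute at most $(m_n+m_{n+1})|F|\leq3m_n|F|$ to \eqref{norm}.

For every link $l$ we have $\|f_lh\|\leq2$. Moreover $f_lh=0$ if $l\in F$ or if $l$ has no neighbour in $F$. At most $30|F|$ links remain, and at most $30$ of them lie in any one block. Hence the blocks contribute at most $120\cdot120|F|$.
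\end{proof}

\subsubsection{The trace}
Let $T\colon c_{00}(X)\to Y_t(X')$ be linear, but not necessarily bounded. Put $T_{ij}x=(Te_jx)(i)$ and
\[
\Delta_n(T,x)=2^{-n}n^{1/4}\sum_{F\in\mathcal{F}_n}|F|^{1/2}\,\E_\eps\|Ty_{F,\eps}x\|_t.
\]
By Lemmas~\ref{blocks}(1) and~\ref{small}, the inclusion map satisfies
\[
\Delta_n(\id,x)\leq Cn^{1/4}\big(m_n^{-1/4}+2^{-n}m_n^{17/4}\big)\|x\|.
\]
Since $2^n\geq m_n^8$, there is a summable sequence of positive numbers $\delta_n=C(n/m_n)^{1/4}$, now fixed, such that
\begin{equation}\label{delta}
\Delta_n(\id,x)\leq\delta_n\|x\|
\end{equation}
for all $X$, $t$ and $x$. Put $\rho_n=\sum_{l\geq n}\delta_l$, so that $\rho_n\to0$.

\begin{lemma}\label{transport}
Fix a type $c$, and for $i\in W_n$ let $(j,b)$ be the associated pair. Then
\[
\avg_{i\in W_n}\|bT_{ii}x-T_{jj}bx\|\leq\Delta_n(T,x).
\]
Consequently, if $j'$ denotes $j$ with its last letter deleted, then
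\begin{equation}\label{step}
\avg_{j\in W_{n+1}}\|T_{jj}x-T_{j'j'}x\|\leq\Delta_n(T,x),
\end{equation}
and the same holds if the first letter is deleted instead.
\end{lemma}

\begin{proof}
For $F\in\mathcal{F}_n$ we have $\sum_{k\in F}\|f_kh\|^2\leq n^{1/2}\|h\|_t^2$. The Cauchy--Schwarz inequality and \eqref{diag} give
\[
\sum_{k\in F}\|f_kTy_kx\|\leq|F|^{1/2}n^{1/4}\,\E_\eps\|Ty_{F,\eps}x\|_t.
\]
Thus $2^{-n}\sum_{k\in K_n}\|f_kTy_kx\|\leq\Delta_n(T,x)$. For $k=(i,c,\sigma)$,
\[
f_kTy_kx=bT_{ii}x-T_{jj}bx+\sigma(bT_{ij}bx-T_{ji}x),
\]
and averaging over $\sigma$ proves the first assertion. The others follow by averaging over the types $1,2$ and $3,4$, respectively.
\end{proof}

\begin{proposition}\label{trace}
For all systems $X,X'$ and all $t\in\Omega$ there is a linear contraction $\Theta\colon\B(Y_t(X),Y_t(X'))\to\Hom(X,X')$ such that
\begin{equation}\label{conc}
\avg_{i\in W_n}\|T_{ii}x-\Theta(T)x\|\leq2\rho_n\|T\|\|x\|\qquad(n\in\N,\ x\in X).
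\end{equation}
For morphisms $u,v$ we have $\Theta(\hat u)=u$ and $\Theta(\hat uT\hat v)=u\Theta(T)v$. If a bounded net $(T_\alpha)$ converges strongly to $T$, then $\Theta(T_\alpha)\to\Theta(T)$ strongly.
\end{proposition}

\begin{proof}
Let $\|T\|,\|x\|\leq1$ and put $\phi(i)=T_{ii}x$. By \eqref{delta}, $\Delta_n(T,x)\leq\delta_n$. Let $l\geq n$, and let $i\in W_n$ and $j\in W_l$ be independent and uniformly distributed. Deleting letters of the concatenation $ij$ one at a time, from the right or from the left, we obtain from \eqref{step} that
\[
\E\|\phi(i)-\phi(j)\|\leq\E\|\phi(i)-\phi(ij)\|+\E\|\phi(ij)-\phi(j)\|\leq2\rho_n.
\]
Hence the operators $\avg_{i\in W_n}T_{ii}$ converge in norm, and their limit $\Theta(T)$ satisfies \eqref{conc}. By \eqref{unit}, $\|\Theta(T)\|\leq1$.

Suppose that $\nu(n)=q$. The words $i0$ make up half of $W_{n+1}$. So Lemma~\ref{transport} for type $5$, together with \eqref{conc}, gives
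\[
\|b_q\Theta(T)x-\Theta(T)b_qx\|\leq\delta_n+2\rho_n+4\rho_{n+1}.
\]
As $n$ can be arbitrarily large, $\Theta(T)$ is a morphism. The two identities follow from $\hat u_{ii}=u$ and $(\hat uT\hat v)_{ii}=uT_{ii}v$. The last assertion holds because the finite averages converge to $\Theta(T)$ uniformly on bounded sets of operators $T$.
\end{proof}

\subsection{The construction}

It remains to choose $t$ so that $\Theta$ is multiplicative.

\begin{proposition}\label{generic}
Let $X$ be a separable system. The set of $t\in\Omega$ for which $\Theta$ is not multiplicative on $\B(Y_t(X))$ is meagre.
\end{proposition}

\begin{proof}
Fix a countable dense subset $Q$ of the unit ball of $X$. Let $\mathcal{D}\subseteq c_{00}(X)$ consist of the functions with values in a fixed countable dense subset of $X$ containing $0$. Then $\mathcal{D}$ is countable and dense in every $Y_t(X)$.

Consider the countably many tuples $d=(x,\eta,p,(g_i)_{i\in W_p})$, where $x\in Q$, $\eta$ is rational, $\rho_p<\eta$ and $g_i\in\mathcal{D}$. Let $B_d$ be the set of those $t$ for which there are contractions $S,T\in\B(Y_t(X))$ with
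\begin{equation}\label{witness}
\Theta(T)=0,\qquad\|\Theta(ST)x\|>10\eta,\qquad\|Te_ix-g_i\|_t<\eta\quad(i\in W_p).
\end{equation}
If $\Theta(ST)\neq\Theta(S)\Theta(T)$, then $T'=T-\widehat{\Theta(T)}$ satisfies $\Theta(T')=0$ and $\Theta(ST')\neq0$. After scaling, we see that every $t$ for which $\Theta$ is not multiplicative belongs to some $B_d$. It suffices to prove that each $B_d$ is nowhere dense.

Suppose that $B_d$ is dense in a non-empty open set $U$. Fix $s\in B_d\cap U$, and let $T$ be as in \eqref{witness} for $s$. Let $n>p$ be any integer so large that $U$ contains every $t$ which agrees with $s$ in the coordinates below $n$. Write $m=m_n$ and $N=N_n$. We shall prove that
\begin{equation}\label{goal}
\eta\leq C\big(m_n^{-1/4}+\rho_n^{1/2}\big),
\end{equation}
which is false for large $n$.

\smallskip
\textit{Step 1: changing the $n$th coordinate.}
Let $V$ be the finite-dimensional span of the vectors $e_ix$ and $y_kx$, for words $i$ of length at most $n$ and links $k$ of level less than $n$. Approximating $T$ on $V$, and using \eqref{conc} with $\Theta(T)=0$, we find a linear map $R\colon c_{00}(X)\to c_{00}(X)$ such that
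\begin{equation}\label{R}
\begin{gathered}
\|Rv\|_s\leq2\|v\|_s\quad(v\in V),\qquad\|Re_ix-g_i\|_s<\eta\quad(i\in W_p),\\
\avg_{i\in W_n}\|R_{ii}x\|\leq3\rho_n.
\end{gathered}
\end{equation}
Choose $L\geq n$ so that the space $H$ of functions supported on words of length at most $L$ contains $R(V)$ and all the $g_i$.

Since $B_d$ is dense in $U$, for each $\pi\in\Omega_n$ there is $t(\pi)\in B_d$ whose $n$th coordinate is $\pi$ and whose other coordinates up to $L$ are those of $s$. Let $S_\pi,T_\pi$ be as in \eqref{witness} for $t(\pi)$. By \eqref{norm},
\begin{equation}\label{compare}
\|h\|_{t(\pi)}^4\leq\|h\|_s^4+|h|_\pi^4\qquad(h\in H).
\end{equation}
From now on $\pi$ is uniformly distributed on $\Omega_n$.

Let $h\in H$ be fixed. Grouping the words of $W_n$ into the $N$ cells of $s_n$, we see that
\[
\sum_{i\in W_n}\|h(i)\|^4\leq\|h\|_s^4,\qquad\Big(\sum_{i\in W_n}\|h(i)\|^2\Big)^2\leq N\|h\|_s^4.
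\]
If $j_1,\dots,j_m$ are independent and uniformly distributed on pairwise disjoint subsets of $W_n$ of size $N'$, then expanding the square gives
\begin{equation}\label{moment}
N'\,\E\Big(\sum_r\|h(j_r)\|^2\Big)^2\leq\Big(1+\frac{N}{N'}\Big)\|h\|_s^4.
\end{equation}
With $N'=N$ this shows that $\E|h|_\pi^4\leq2\|h\|_s^4$. Hence, by \eqref{compare},
\begin{equation}\label{harmless}
\E\|h\|_{t(\pi)}\leq2\|h\|_s\qquad(h\in H).
\end{equation}

\smallskip
\textit{Step 2: a lower estimate.}
For $p\leq l\leq n$ put
\[
\tau_l=\E\avg_{i\in W_l}\|(S_\pi R)_{ii}x\|.
\]
By \eqref{conc} and \eqref{witness}, $\avg_{i\in W_p}\|(S_\pi T_\pi)_{ii}x\|\geq8\eta$ for every $\pi$. For $i\in W_p$, it follows from \eqref{witness}, \eqref{R} and \eqref{harmless} that
\[
\E\|T_\pi e_ix-Re_ix\|_{t(\pi)}\leq\eta+\E\|g_i-Re_ix\|_{t(\pi)}\leq3\eta.
\]
Thus $\tau_p\geq5\eta$. Let $p\leq l<n$ and $F\in\mathcal{F}_l$. By \eqref{R} and \eqref{harmless},
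\[
\E_\pi\|S_\pi Ry_{F,\eps}x\|_{t(\pi)}\leq4\|y_{F,\eps}x\|_s.
\]
Now \eqref{step} and \eqref{delta} yield $|\tau_{l+1}-\tau_l|\leq\E\Delta_l(S_\pi R,x)\leq4\delta_l$. Therefore
\begin{equation}\label{lower}
\tau_n\geq5\eta-4\rho_p\geq\eta.
\end{equation}

\smallskip
\textit{Step 3: an upper estimate.}
For $a\leq N$ let $v_a=\sum_r\eps_re_{\pi_r(a)}x$, with the signs independent of $\pi$. Apply \eqref{diag} to the evaluations at the points of the $a$th cell of $\pi$. With Cauchy--Schwarz and \eqref{compare}, this gives
\begin{align*}
\sum_r\|(S_\pi R)_{\pi_r(a)\pi_r(a)}x\|&\leq m^{1/2}\,\E_\eps\|S_\pi Rv_a\|_{t(\pi)}\\
&\leq m^{1/2}\,\E_\eps\big(\|Rv_a\|_s+|Rv_a|_\pi\big).
\end{align*}
The last expression involves neither $S_\pi$ nor $t(\pi)$, and its expectation does not depend on $a$. Write $i_r=\pi_r(1)$, $v=v_1$ and $h=Rv$. Summing over $a$ and dividing by $mN$, we obtain
\begin{equation}\label{upper}
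\tau_n\leq m^{-1/2}\,\E\big(\|h\|_s+|h|_\pi\big).
\end{equation}

We first estimate $\|h\|_s$. Call two words of $W_n$ \textit{related} if they lie in one cell of $s_n$, or are endpoints of links from one block. A word is related to at most $m+32m^2\leq33m^2$ words. The $i_r$ are independent and uniform on sets of size $N\geq m^7$, so the probability that two of them are related is at most $33m^{-3}$. If no two are related, then $\|v\|_s^4=\sum_r\|e_{i_r}x\|_s^4\leq5^4m$. In any case $\|v\|_s\leq5m$. Hence
\begin{equation}\label{hs}
\E\|h\|_s^4\leq16\,\E\|v\|_s^4\leq Cm.
\end{equation}

Next we estimate $|h|_\pi$. Condition on all the $i_r$ and $\eps_r$, which determine $h$. For each $a\geq2$ the words $\pi_r(a)$, $r\leq m$, are then independent and uniform on the sets $W_{n,r}\setminus\{i_r\}$. By \eqref{moment} with $N'=N-1$ and by \eqref{hs}, the cells with $a\geq2$ contribute at most $Cm$ to $\E|h|_\pi^4$. For the first cell,
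\begin{equation}\label{first}
\Big(\sum_r\|h(i_r)\|^2\Big)^{1/2}\leq\Big(\sum_r\|R_{i_ri_r}x\|^2\Big)^{1/2}+\sum_{r\neq r'}\|(Re_{i_{r'}}x)(i_r)\|.
\end{equation}
We have $\|Re_ix\|_s\leq10$ for $i\in W_n$. By \eqref{R}, the first term on the right of \eqref{first} thus has expectation at most $(30m\rho_n)^{1/2}$. For $r\neq r'$ the word $i_r$ is independent of $i_{r'}$, and $\sum_j\|(Re_{i_{r'}}x)(j)\|^4\leq10^4$. So the second term has expectation at most $10m^2N^{-1/4}\leq10m^{1/4}$. Altogether,
\[
\E\big(\|h\|_s+|h|_\pi\big)\leq C\big(m^{1/4}+(m\rho_n)^{1/2}\big).
\]
Together with \eqref{lower} and \eqref{upper}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{systems}]
Let $X_0$ and the net $(R_\alpha)$ witness that $X$ is admissible. By Proposition~\ref{generic} and Baire's theorem there is $t\in\Omega$ such that $\Theta$ is multiplicative on $\B(Y_t(X_0))$. Put $Y=Y_t(X)$, which contains $X$ by \eqref{unit}.

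Let $S,T\in\B(Y)$, and let $R=uv$, $R'=u'v'$ and $R''=u''v''$ be products of morphisms through $X_0$. By Proposition~\ref{trace},
\begin{align*}
R\,\Theta(S\hat R'T)R''&=u\,\Theta\big((\hat vS\hat u')(\hat v'T\hat u'')\big)v''\\
&=u\,\Theta(\hat vS\hat u')\Theta(\hat v'T\hat u'')v''=R\,\Theta(S)R'\Theta(T)R''.
\end{align*}
By linearity this holds when $R,R',R''$ are members of the net. Letting $R$ and $R''$ tend to $I_X$ gives $\Theta(S\hat R_\alpha T)=\Theta(S)R_\alpha\Theta(T)$. The net $(\hat R_\alpha)$ is bounded and converges strongly to $I_Y$, by \eqref{unit}. The last assertion of Proposition~\ref{trace} now gives $\Theta(ST)=\Theta(S)\Theta(T)$.

The map $\Lambda(u)=\hat u$ is a contractive homomorphism with $\Theta\circ\Lambda=\id$. Finally, for any word $i$ the non-zero operator $h\mapsto e_ih(i)$ lies in the kernel of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
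With all $b_q=0$, the system $X$ is admissible and $\End(X)=\B(X)$, so Theorem~\ref{systems} applies. Density and reflexivity pass from $X$ to $\ell_4(\ell_2(X))$, and so does uniform convexity \cite{Day}.
\end{proof}

\begin{remark}\label{optimal}
If $\B(X)$ is a retract of $\B(Y)$, then $X$ embeds in $Y$. Indeed, take $x_0\in X$ and $\psi_0\in X^*$ with $\psi_0(x_0)=1$, and a non-zero $y_0$ in the range of the idempotent $\Lambda(x_0\otimes\psi_0)$. The operator $Jx=\Lambda(x\otimes\psi_0)y_0$ satisfies $\Lambda(x_0\otimes\psi)Jx=\psi(x)y_0$ for all $\psi\in X^*$, so it is bounded below. Thus $Y$ can be separable, reflexive or superreflexive only if $X$ is.
\end{remark}

\section{Spaces of arbitrary density}

\subsection{Retractions}

The space $Y=C_0([0,\lambda);X)$ consists of the continuous functions $[0,\lambda)\to X$ which are eventually zero. For $\lambda=(\dens X)^+$ it has density $\lambda$.

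\begin{proof}[Proof of Theorem~\ref{long}]
For each $\varphi\in Y^*$ there is $\xi<\lambda$ such that $\varphi(h)=0$ whenever $h$ vanishes on $[0,\xi]$. Otherwise we could choose uncountably many disjointly supported unit vectors on which $\varphi$ is non-zero. This is impossible, since any sequence of them is isometrically equivalent to the basis of $c_0$.

Fix $T\in\B(Y)$. Fewer than $\lambda$ functionals separate the points of $X$, and $C([0,\beta];X)$ has density less than $\lambda$ for $\beta<\lambda$. By regularity of $\lambda$, for each $\beta<\lambda$ there is $\xi(\beta)<\lambda$ such that
\begin{enumerate}
\item $(Th)(\beta)=0$ if $h$ vanishes on $[0,\xi(\beta)]$;
\item $Th$ vanishes on $[\xi(\beta),\lambda)$ if $h$ is supported in $[0,\beta]$.
\end{enumerate}
Let $D$ be the club of non-zero limit ordinals $\alpha$ with $\xi(\beta)<\alpha$ for all $\beta<\alpha$. If $\alpha\in D$ and $h(\alpha)=0$, then $h$ is the limit of $h\mathbf{1}_{[0,\beta]}+h\mathbf{1}_{(\alpha,\lambda)}$ as $\beta\uparrow\alpha$. The image under $T$ of the first summand vanishes at $\alpha$ by (2), and that of the second by (1) and continuity. Hence
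\[
(Th)(\alpha)=a_\alpha h(\alpha)\qquad(h\in Y,\ \alpha\in D),
\]
where $a_\alpha x=(T(\mathbf{1}_{[0,\gamma]}x))(\alpha)$ for any $\gamma\geq\alpha$. In particular $\|a_\alpha\|\leq\|T\|$, and $\alpha\mapsto a_\alpha x$ is continuous on $D$.

A continuous map from $D$ into a metric space is eventually constant: by Fodor's lemma, for each $n$ its oscillation on some tail is at most $1/n$. Applying this to fewer than $\lambda$ vectors $x$ forming a dense set, we see that $a_\alpha$ is eventually equal to an operator $\Theta(T)$. So $\Theta(T)$ is the unique operator with $(Th)(\alpha)=\Theta(T)h(\alpha)$ for all $h$ and all $\alpha$ in some club. Since finitely many clubs intersect in a club, $\Theta$ is a contractive homomorphism. It annihilates the operator $h\mapsto h\mathbf{1}_{\{0\}}$, and $\Lambda(a)h=a\circ h$ defines the required right inverse.
\end{proof}

\subsection{Quotients}

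Fix an infinite cardinal $\kappa$. Let $\mathfrak{F}$ be the $\ell_1$-algebra of the free monoid over the alphabet $\{0,1\}^\kappa$. Let $\Sigma$ be the set of non-empty finite subsets of $\kappa$. For $s\in\Sigma$, let $A_s$ be the $\ell_1$-space over the words of length at most $|s|$ in the alphabet $\{0,1\}^s$. We multiply words by concatenation, replacing those which are too long by $0$. Then $A_s$ is a finite-dimensional unital Banach algebra, which up to isometric isomorphism depends only on $|s|$. Let $\mathfrak{A}$ be the $\ell_\infty$-sum of the algebras $A_s$, $s\in\Sigma$.

\begin{lemma}\label{free}
The algebra $\mathfrak{F}$ is a retract of $\mathfrak{A}$.
\end{lemma}

\begin{proof}
Write $w|_s$ for the word obtained from $w$ by restricting each letter to $s$. Restriction, followed by discarding long words, defines compatible contractive homomorphisms $q_s\colon\mathfrak{F}\to A_s$ and $q_{s,s'}\colon A_{s'}\to A_s$ for $s\subseteq s'$. Let $\mathcal{U}$ be an ultrafilter on $\Sigma$ containing all the sets $\{s':s'\supseteq s\}$. For $a=(a_s)\in\mathfrak{A}$ put
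\[
\tilde a_s=\lim_{s'\to\mathcal{U}}q_{s,s'}(a_{s'}),\qquad\theta(a)(w)=\lim_{s\to\mathcal{U}}\tilde a_s(w|_s).
\]
Each map $a\mapsto\tilde a_s$ is a contractive homomorphism. Finitely many distinct words have distinct restrictions to all large $s$, so $\|\theta(a)\|_1\leq\|a\|$. If $|s|$ is at least the length of $w$, then the factorisations of $w|_s$ into two words are the restrictions of the finitely many factorisations of $w$. Hence $\theta$ is multiplicative. Finally, for $f\in\mathfrak{F}$, dominated convergence gives $(q_sf)(w|_s)\to f(w)$. So the contractive homomorphism $f\mapsto(q_sf)_s$ is a right inverse of $\theta$.
\end{proof}

We shall realise $\mathfrak{A}$ as a retract of $\End(X)$ for a reflexive system $X$. Since a system has only countably many operators, a combinatorial lemma is needed when $\kappa$ is large. Let $g\colon B\to\Gamma$, where $B\subseteq\Gamma$. A map $r$ defined on $\Gamma$ \textit{detects} $g$ if there is an infinite subset of $B$ on which one of $r$ and $r\circ g$ is constant and the other is injective.

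\begin{lemma}\label{ladder}
There are a set $\Gamma$ of cardinality $\kappa$, a $\sigma$-ideal $\mathcal{N}$ on $\Gamma$, a map $\tau\colon\Gamma\to\N$ and a countable family $\mathcal{R}$ of maps defined on $\Gamma$ such that:
\begin{enumerate}
\item $\Gamma$ has a partition into $\kappa$ sets, none of which is in $\mathcal{N}$;
\item if $B\notin\mathcal{N}$ and $g\colon B\to\Gamma$ has no fixed point and satisfies $\tau\circ g=\tau$ on $B$, then some $r\in\mathcal{R}$ detects $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=\aleph_0$ take $\Gamma=\N$, $\mathcal{N}=\{\emptyset\}$, $\tau=\id$ and $\mathcal{R}=\{\id\}$. Now let $\kappa$ be uncountable. For each $\beta<\kappa$ of cofinality $\omega$, fix an increasing sequence $(\eta_n(\beta))_n$ of smaller ordinals with supremum $\beta$.

We claim that if $\lambda\leq\kappa$ is regular and uncountable, $B\subseteq E(\lambda)$ is stationary, and $g\colon B\to E(\lambda)$ has no fixed point, then the identity or some $\eta_n$ detects $g$. If $g(\beta)<\beta$ on a stationary set, Fodor's lemma shows that the identity does. Otherwise there is $n$ such that $\eta_n(g(\beta))>\beta$ on a stationary set. By Fodor's lemma, $\eta_n$ is constant on a stationary subset of it. On this subset $\eta_n\circ g$ is unbounded in $\lambda$, and hence injective on some infinite set. This proves the claim.

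Let $\mu$ be the cofinality of $\kappa$. Choose a non-decreasing sequence $(\lambda_\xi)_{\xi<\mu}$ of regular uncountable cardinals with supremum $\kappa$; it is constant if $\kappa$ is regular. Put $J=\omega$ if $\mu=\omega$, and $J=E(\mu)$ otherwise. Let
\[
\Gamma=\{(\xi,\beta):\xi\in J,\ \beta\in E(\lambda_\xi)\}.
\]
For $B\subseteq\Gamma$, let $B^*$ be the set of $\xi$ whose section $\{\beta:(\xi,\beta)\in B\}$ is stationary in $\lambda_\xi$. If $\mu=\omega$, put $\tau(\xi,\beta)=\xi+1$, and let $B\in\mathcal{N}$ mean that $B^*$ is empty. If $\mu>\omega$, put $\tau=1$, and let $B\in\mathcal{N}$ mean that $B^*$ is non-stationary in $\mu$. Let $\mathcal{R}$ consist of the maps sending $(\xi,\beta)$ to $\beta$ and to $\eta_n(\beta)$ and, if $\mu>\omega$, to $\xi$ and to $\eta_n(\xi)$.

For (1), split each $E(\lambda_\xi)$ into stationary sets $E_{\xi,\alpha}$, $\alpha<\lambda_\xi$. For $\alpha<\kappa$, collect the points $(\xi,\beta)$ with $\alpha<\lambda_\xi$ and $\beta\in E_{\xi,\alpha}$. The resulting set has stationary sections for all large $\xi\in J$, so it is not in $\mathcal{N}$.

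For (2), let $B_0\subseteq B$ be the set on which $g$ preserves the first coordinate. If $B_0$ has a stationary section, apply the claim to the second coordinates in that section. If not, then $\mu>\omega$, and $B\setminus B_0$ has a non-empty section for stationarily many $\xi$. Choose one point in each of these sections, and apply the claim to the first coordinates.
\end{proof}

\begin{proposition}\label{reflexivesystem}
There is a reflexive admissible system $X$ of density $\kappa$ such that $\mathfrak{A}$ is a retract of $\End(X)$.
\end{proposition}

\begin{proof}
Index the partition in Lemma~\ref{ladder} as $(\Gamma_s)_{s\in\Sigma}$, and put $A_\gamma=A_s$ for $\gamma\in\Gamma_s$. Refining $\tau$ preserves Lemma~\ref{ladder}(2), so we may suppose that $\tau(\gamma)$ determines $|s|$. We may then identify all the algebras $A_\gamma$ with the same value of $\tau(\gamma)$.

Let $X_*$ be the $\ell_4$-sum of the spaces $A_\gamma$, $\gamma\in\Gamma$. For $r\in\mathcal{R}$ and $(p,q)\in\{(2,4),(4,2)\}$, let $X_{r,p}$ consist of the families $x=(x_\gamma)$ for which the norm
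\[
\|x\|_{r,p}=\Big(\sum_{z\in r[\Gamma]}\Big(\sum_{r(\gamma)=z}\|x_\gamma\|^p\Big)^{q/p}\Big)^{1/q}
\]
is finite. The inclusions $X_{r,p}\to X_*$ are contractive. Let $X$ be the $\ell_2$-sum of $X_*$ and the countably many $X_{r,p}$. It is reflexive and has density $\kappa$. We make it a system using the following countably many contractions:
\begin{enumerate}
\item the projections onto the summands;
\item the projection onto $X_{r,p}$ followed by the inclusion into $X_*$;
\item the projection onto $X_*$ followed by the map which replaces $x_\gamma$ by $x_\gamma c$ if $\tau(\gamma)=j$, and by $0$ otherwise. Here $j$ runs through the values of $\tau$, and $c$ through a normalised basis of the corresponding algebra which includes its unit.
\end{enumerate}

For $G\subseteq\Gamma$, restriction to $G$ in every summand is a contractive idempotent $P_G\in\End(X)$. The subsystem $P_{\{\gamma\}}X$ is separable, and up to isomorphism it depends only on $\tau(\gamma)$. Thus if $\Gamma_0$ contains one point for each value of $\tau$, then every $P_{\{\gamma\}}$ factors by morphisms through the separable system $P_{\Gamma_0}X$. The operators $P_G$ with $G$ finite converge strongly to $I_X$, so $X$ is admissible.

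Let $T\in\End(X)$. By (1) and (2), $T$ preserves the summands and acts on all of them by the same matrix, indexed by $\Gamma$. By (3), the entry in position $(\gamma,\gamma')$ is zero if $\tau(\gamma)\neq\tau(\gamma')$. Otherwise it is left multiplication by an element $a_{\gamma\gamma'}\in A_\gamma$ of norm at most $\|T\|$.

We claim that the set $B_T$ of rows having a non-zero off-diagonal entry belongs to $\mathcal{N}$. If not, there are $\delta>0$, $B\notin\mathcal{N}$ and a map $g\colon B\to\Gamma$ without fixed points such that $\|a_{\gamma,g(\gamma)}\|\geq\delta$ for $\gamma\in B$. Then $\tau\circ g=\tau$, so some $r\in\mathcal{R}$ detects $g$ on an infinite set $B'$. The columns of the matrix lie in $X_*$, so $g$ is finite-to-one, and we may suppose that it is injective on $B'$. Take $p=2$ if $r$ is constant on $B'$, and $p=4$ if $r$ is injective on $B'$. In either case the norm of $X_{r,p}$ is the $\ell_2$-norm on the coordinates in $B'$, and the $\ell_4$-norm on those in $g[B']$. Let $1_\gamma$ denote the unit of $A_\gamma$ placed at $\gamma$. For distinct $\gamma_1,\dots,\gamma_m\in B'$, inequality \eqref{diag} gives
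\[
\delta m^{1/2}\leq\E\Big\|T\sum_l\eps_l1_{g(\gamma_l)}\Big\|_{r,p}\leq\|T\|m^{1/4}.
\]
This is false for large $m$, and the claim follows.

For each $s\in\Sigma$ choose an ultrafilter $\mathcal{U}_s$ on $\Gamma_s$ containing no member of $\mathcal{N}$, and put
\[
\theta(T)=\big(\lim_{\gamma\to\mathcal{U}_s}a_{\gamma\gamma}\big)_{s\in\Sigma}\in\mathfrak{A}.
\]
For $\gamma\notin B_S$, the $\gamma$th diagonal entry of $ST$ is the product of those of $S$ and $T$. Hence $\theta$ is a contractive homomorphism. A contractive homomorphic right inverse is obtained by letting $(a_s)\in\mathfrak{A}$ act, in every summand, as left multiplication by $a_s$ on the coordinates in $\Gamma_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Apply Theorem~\ref{systems} to the system of Proposition~\ref{reflexivesystem}, and call the resulting space $Z_\kappa$. It is reflexive and has density $\kappa$. By Lemma~\ref{free}, $\mathfrak{F}$ is a proper retract of $\B(Z_\kappa)$.

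If $|A|\leq2^\kappa$, map the alphabet $\{0,1\}^\kappa$ onto the closed unit ball of $A$. This extends to a homomorphism $\mathfrak{F}\to A$ which maps the closed unit ball onto the closed unit ball. Composing it with the retraction proves that (1) implies (3). Clearly (3) implies (2). Finally, if $\dens Y\leq\kappa$, then $|\B(Y)|\leq|Y|^\kappa\leq(\kappa^{\aleph_0})^\kappa=2^\kappa$, so (2) implies (1).
\end{proof}

\begin{corollary}\label{HKcor}
There are a separable reflexive space $Y$, a non-separable space $X$ and a surjective algebra homomorphism $\B(Y)\to\B(X)$.
\end{corollary}

\begin{proof}
The James tree space $JT$ is separable, contains no copy of $\ell_1$ and has non-separable dual \cite{Ja}. By the Odell--Rosenthal theorem \cite{OR}, every element of $JT^{**}$ is the weak$^*$ limit of a sequence in $JT$, so $|JT^{**}|=2^{\aleph_0}$. Hence $\B(JT^*)$, which as a vector space is $\B(JT,JT^{**})$, has cardinality $2^{\aleph_0}$. Take $X=JT^*$ and $Y=Z_{\aleph_0}$.
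\end{proof}

\begin{remark}
By Remark~\ref{optimal}, the homomorphism in Corollary~\ref{HKcor} cannot split. Also, reflexivity in Theorem~\ref{universal} cannot be improved to superreflexivity. Indeed, $\B(Y)$ is Arens regular when $Y$ is superreflexive \cite{Daws}, Arens regularity passes to quotients, and the convolution algebra $\ell_1(\mathbb{Z})$ is not Arens regular.
\end{remark}

\end{document}
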